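\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}
\begin{document}
\title[Blow-up of the bi-Schr\"odinger flow]{Finite time blow-up of the bi-Schr\"odinger flow on surfaces and the application to locally hermitian symmetric spaces}
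\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The bi-Schr\"odinger flow is the Hamiltonian flow of the bi-energy for maps into a K\"ahler manifold. On a surface its conserved energy is nonnegative and subcritical. We prove that it nevertheless develops singularities in finite time from smooth data of arbitrarily small bi-energy. For each positive integer $n$ we construct a sphere-valued solution which concentrates a harmonic sphere at the scale $(T-t)^n|\log(T-t)|^{-4n/(4n-1)}$. It follows that, for maps from a flat torus of dimension at least two into a compact locally hermitian symmetric space $N$, the $H^2$-norm can blow up in finite time if and only if $\pi_2(N)\ne0$. The proof combines an approximate solution of infinite order with a geometric energy method built on the Hessian of the bi-energy.
\end{abstract}
\maketitle

\section{Introduction}
Let $M$ be an $m$-dimensional Riemannian manifold, and let $N$ be a compact K\"ahler manifold with complex structure $J$ and curvature tensor $R$. For $u:M\to N$ we write $\nabla$ for the induced connection, $\Delta=\operatorname{tr}\nabla^2$, and $u_j=du(e_j)$ in a local orthonormal frame. The tension field is $\tau(u)=\operatorname{tr}\nabla du$. The Jacobi operator, the energy and the bi-energy are
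$$
\cJ_u\xi=\Delta\xi+\sum_jR(\xi,u_j)u_j,\quad
E(u)=\frac12\int_M|du|^2,\quad E_2(u)=\frac12\int_M|\tau(u)|^2 .
$$
We study the fourth order dispersive equation
\begin{equation}\label{eq:pde}
u_t=J_u\left\{\beta\,\cJ_u\tau(u)-\alpha\,\tau(u)\right\},
\end{equation}
where $\alpha$ and $\beta\ne0$ are real constants. It is the Hamiltonian flow of $\alpha E+\beta E_2$, and this quantity is conserved.

The equation \eqref{eq:pde} is the case $\gamma=0$ of the generalized bi-Schr\"odinger flow of Ding and Wang \cite{DW}. Their Hamiltonian contains in addition a quartic curvature term, which for $N=\Sp$ is $\gamma\int|du|^4$. For curves in $\Sp$ this family comprises models of a Heisenberg spin chain \cite{LPD} and of a vortex filament \cite{FM}.

The known results on the initial value problem concern $m=1$. Chihara and Onodera \cite{CO} solved a closely related equation on the line by means of local smoothing. Onodera proved local existence \cite{O2} and uniqueness \cite{O3} for closed curves in compact locally hermitian symmetric spaces, and global existence for the integrable $\Sp$-valued model \cite{O1}. See \cite{O4} for recent work on the associated systems. The equation on the flat torus $\TT^m=(\RR/2\pi\mathbb Z)^m$ was written down in \cite{O2}. To our knowledge it has not been decided whether its smooth solutions can break down.

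Scaling suggests that they cannot if $m\leqslant3$ and $\alpha\beta\geqslant0$. Indeed, $E_2$ then stays bounded, and shrinking a map by a factor $\lambda$ multiplies $E_2$ by $\lambda^{m-4}$. The purpose of this paper is to show that this prediction fails as soon as $m=2$.

Let $\Sigma$ be $\RR^2$ or a closed oriented Riemannian surface. We assume that the metric is rotationally symmetric near a point $x_0$. In other words, it equals $\kappa(|\zeta|^2)^{-1}|d\zeta|^2$ in a holomorphic coordinate $\zeta$ centered at $x_0$, where $\kappa$ is smooth and $\kappa(0)=1$. This holds at every point of a surface of constant curvature.

\begin{theorem}\label{thm:main}
Let $N=\Sp$, $\alpha\in\RR$, $\beta\ne0$, and $c,\ep_0>0$, and let $n\geqslant1$ be an integer. Let $\underline u:\Sigma\to\Sp$ be a smooth map which is constant near $x_0$, and also near infinity if $\Sigma=\RR^2$. Then there exist $T>0$ and a solution $u$ to \eqref{eq:pde}, with $u-\underline u\in C^\infty([0,T);H^k(\Sigma;\RR^3))$ for all $k$, which has the following properties as $t\uparrow T$. Here
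$$
\lambda(t)=c\,(T-t)^n\,|\log(T-t)|^{-4n/(4n-1)} .
$$
\begin{enumerate}
\item[(i)] $\lambda(t)\|du(t)\|_{L^\infty}\to2\sqrt2$, and $u(t,\lambda(t)\zeta)$ converges in $C^\infty_{\mathrm{loc}}(\mathbb C)$ to an inverse stereographic projection $Q:\mathbb C\to\Sp$.
\item[(ii)] $u(t)\to u^*$ in $C^\infty_{\mathrm{loc}}(\Sigma\setminus\{x_0\})$, where $u^*\in C^2(\Sigma;\Sp)$ agrees with $\underline u$ outside a small disc and $\|u^*-\underline u\|_{C^2}<\ep_0$.
\item[(iii)] $E(u(t))\to E(u^*)+4\pi$ and $E_2(u(t))\to E_2(u^*)$.
\end{enumerate}
\end{theorem}

The solution is determined by its initial value (Lemma~\ref{lem:unique}). Taking $\underline u$ constant, we obtain blow-up with $E_2$ arbitrarily small and $E$ arbitrarily close to $4\pi$. For the targets and domains of \cite{O2}, Theorem~\ref{thm:main} leads to a topological criterion.

\begin{theorem}\label{thm:sym}
Let $N$ be a connected compact K\"ahler manifold with $\nabla R=0$. Let $m\geqslant2$, $\beta\neq0$ and $\alpha\beta\geqslant0$. Then \eqref{eq:pde} has a smooth solution $u:[0,T)\times\TT^m\to N$, with $T<\infty$, such that
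$$
\|\nabla du(t)\|_{L^2}\to\infty\quad\text{as } t\uparrow T
$$
if and only if $\pi_2(N)\ne0$.
\end{theorem}

\underline{Notation.} We fix a smooth function $\chi$ with $0\leqslant\chi\leqslant1$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the real inner product of $L^2$, and $\langle x\rangle=(1+x^2)^{1/2}$. A quantity is $O(t^\infty)$ if it is $O(t^l)$ for every $l$ as $t\downarrow0$. For an error term which is a function of $(t,x)$, we require this of all its derivatives.
\vspace{0.3em}

Theorem~\ref{thm:sym} gives blow-up for all complex projective spaces and all the compact Grassmannians considered in \cite{DW}. When $\pi_2(N)=0$ we obtain only the a priori bound, and we do not claim global existence. The condition $\gamma=0$ cannot be replaced by $\beta\gamma>0$ in Theorem~\ref{thm:main}: if also $\alpha\beta\geqslant0$, the Hamiltonian then controls $\|du\|_{L^4}$.

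The closest earlier results concern second order equations, for which dimension two is critical. Blow-up of Schr\"odinger maps was proved by Merle, Rapha\"el and Rodnianski \cite{MRR} and by Perelman \cite{Per}. For the harmonic map heat flow, quantized rates were predicted in \cite{BHK} and constructed in \cite{RSc}; see \cite{JXYZ} for Schr\"odinger maps. Colbrook \cite{Col} relates the blow-up of wave maps to harmonic spheres in the target. Among fourth order equations, blow-up is known for the focusing biharmonic Schr\"odinger equation \cite{BL} and for the extrinsic biharmonic map heat flow in its critical dimension four \cite{LY}. The gradient flow of $\alpha E+\beta E_2$ on surfaces is studied in \cite{HM}.

Let us explain the proof. Harmonic spheres have zero bi-energy at every scale, so the conservation law does not keep them from shrinking. We place the singularity at $t=0$ and work in $t>0$. In a stereographic coordinate the bubble is $z(t)/\zeta$, and its tension field is approximately $\mu(t)/\zeta$. Matching with the linear flow gives a nonlocal system for $(z,\mu)$. For $n=1$, with $\sigma=-\log t$ and $\dot z=B(\sigma)$, its leading part is $3\sigma B=\int_\sigma^\infty B$, which explains the exponent $4/3$. A nonlocal equation for the complex scale occurs for the heat flow in \cite{BHK,DPW}. The second parameter $\mu$, coupled to $z$ by half derivatives, is a fourth order feature. We improve the approximation until its error is $O(t^\infty)$, and then solve the equation starting from the singular time. This general strategy follows \cite{Mer,KST,Per}, and errors of infinite order are also used in \cite{Col}.

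The last step requires an energy estimate with growth rate $C/t$, whereas the coefficients of the linearized equation have size $\lambda^{-4}$. We use the Hessian of the Hamiltonian as the energy. We write it in terms of Cauchy--Riemann operators, in the spirit of the factorization in \cite{RSt}, and add a localized virial term, as in \cite{RSz}. Higher derivatives are estimated by differentiating in time, which takes the place of the gauge transformation of \cite{O2}.

Section~\ref{sec:red} contains the reductions and deduces Theorem~\ref{thm:sym} from Theorem~\ref{thm:main}. The approximate solution is constructed in Section~\ref{sec:app}, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:blow}.

\section{The Bi-Schr\"odinger Flow and the Reduction to the Sphere}\label{sec:red}

\subsection{Uniqueness}
Let $\cH=\cH_U$ be the Hessian of $\alpha E+\beta E_2$ at a map $U$, that is, the covariant linearization of its gradient. It is a symmetric operator with principal part $\beta\Delta^2$. Since $\nabla J=0$, the linearization of \eqref{eq:pde} is $\nabla_t\xi=J\cH\xi$.

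\begin{lemma}\label{lem:unique}
Smooth solutions to \eqref{eq:pde} on a closed manifold are determined by their initial values. The same holds on $\RR^2$ in the class of Theorem~\ref{thm:main}.
\end{lemma}
\begin{proof}
If two solutions $u$ and $U$ agree at some time, write $u=\exp_U\xi$ for nearby times. Then $\nabla_t\xi=J\cH\xi+F$, where $F$ is at least quadratic in $\xi$ and its derivatives. For large $k$,
$$
\|F\|_{H^2}\lesssim\|\xi\|_{H^k}^2\lesssim\|\xi\|\,\|\xi\|_{H^{2k}}\lesssim\|\xi\| .
$$
For large $C$ the quantity $\beta^{-1}(\cH\xi,\xi)+C\|\xi\|^2$ is comparable to $\|\xi\|_{H^2}^2$. Its derivative is $O(\|\xi\|_{H^2}^2)$ because $(\cH\xi,J\cH\xi)=0$. Hence $\xi=0$.
\end{proof}

\subsection{Locally hermitian symmetric targets}
\begin{proof}[Proof of Theorem~\ref{thm:sym}]
The universal cover of $N$ is the product of a Euclidean factor and of hermitian symmetric spaces $N_+$ of compact type and $N_-$ of noncompact type \cite[Chapter VIII]{Hel}. The factors other than $N_+$ are contractible and nonpositively curved, while $N_+$ is compact, simply connected and K\"ahler. Thus $\pi_2(N)\ne0$ exactly when $N_+$ is not a point.

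If $N_+$ is a point, integration by parts gives
$$
\|\nabla du\|^2=\|\tau(u)\|^2+\sum_{i,j}\int_{\TT^m}\langle R(u_i,u_j)u_j,u_i\rangle\leqslant2E_2(u).
$$
The right hand side is bounded, since $(\alpha/\beta)E+E_2$ is conserved.

Otherwise $N_+$ contains a totally geodesic holomorphic round two-sphere, by the polysphere theorem \cite{Wolf}. We obtain a homothetic, holomorphic, totally geodesic immersion $\iota:\Sp\to N$. Its differential intertwines $J$, $\nabla$ and $R$, so composition with $\iota$ preserves \eqref{eq:pde}. Apply this to a solution on $\TT^2$ from Theorem~\ref{thm:main}, regarded as a solution on $\TT^2\times\TT^{m-2}$. Since $\nabla dQ\not\equiv0$, part (i) gives $\|\nabla du(t)\|\gtrsim\lambda(t)^{-1}$.
\end{proof}
The second half of this proof works for all $\alpha$, and on every closed product $\Sigma\times M'$.

\subsection{The sphere-valued equation}
Suppose that $\tilde u$ solves \eqref{eq:pde} on $(0,t_0]$ with the coefficients $(\alpha/\beta,1)$. Then $\tilde u(|\beta|(T-t))$, composed with a reflection of $\Sp$ if $\beta>0$, solves \eqref{eq:pde} on $[0,T)$ with $T=t_0/|\beta|$. We therefore assume from now on that $\beta=1$, and seek a solution which is singular as $t\downarrow0$. Since $|\tau(u)|^2=|\Delta u|^2-|du|^4$ for maps into $\Sp\subset\RR^3$, the equation reads
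\begin{equation}\label{eq:ext}
u_t=u\times W(u),\qquad W(u)=\Delta^2u+2\dv(|du|^2\nabla u)-\alpha\Delta u .
\end{equation}

Let $w$ be a holomorphic stereographic coordinate which vanishes at $\underline u(x_0)$. Its Christoffel symbol is $-2\bar w/(1+|w|^2)$. Near $x_0$ we set
$$
s=|\zeta|^2,\qquad w=f(t,s)/\zeta,\qquad D=s+|f|^2,
$$
and a prime denotes $\p_s$. The corresponding map and the unit vector field $\mathbf e=\frac12D\zeta^{-2}\p_w$ along it are, in $\mathbb C\times\RR$,
\begin{equation}\label{eq:frame}
U=D^{-1}(2f\bar\zeta,\ s-|f|^2),\qquad \mathbf e=D^{-1}(\bar\zeta^2-f^2,\ -2\re(f\zeta)).
\end{equation}
Both are smooth when $f(t,0)\neq0$. From $w_{\bar\zeta}=f'$ and $w_\zeta=(sf'-f)/\zeta^2$ we get $\tau(U)=\zeta^{-1}\kappa\cT(f)\p_w$, where
$$
\cT(f)=4sf''+8\bar ff'(f-sf')/D .
$$
The Jacobi operator is the covariant linearization of $\tau$. Hence \eqref{eq:ext} becomes the system $\cF(\Phi)=0$ for $\Phi=(f,h)$, where $\cF=(\cF_1,\cF_2)$ and
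\begin{align*}
\cF_1&=\kappa\cT(f)-h,\qquad
\cF_2=\kappa\,d\cT_fh-2\bar fh^2/D-\alpha h+if_t,\\
d\cT_fh&=4sh''+\frac{8\bar f(f-2sf')h'}{D}+\frac{8f'\{2\re(\bar fh)-sf'\bar h\}}{D}
-\frac{16\bar ff'(f-sf')\re(\bar fh)}{D^2}.
\end{align*}

\section{Approximate Solutions}\label{sec:app}

\subsection{Symbol classes and model systems}
We work with germs at the origin of smooth functions on $\{t>0,\ s\geqslant0\}$. Put
$$
d=(t+s^2)^{1/2},\qquad P=s+t^{2n},\qquad\sigma=-\log t,\qquad\nu=\frac{4n}{4n-1}.
$$
Then $d^{4n}\lesssim P\lesssim d$. If $\varpi$ is a product of powers of $d$ and $P$, we write $g\in S(\varpi)$ when
$$
|\p_t^j\p_s^lg|\leqslant C_{j,l,\ep}\,\varpi\,d^{-2j-\ep}P^{-l}\quad\text{for all }j,l\geqslant0\text{ and }\ep>0 .
$$
The classes of errors and of unknowns are
$$
Y^k=S(d^{k-1})\times S(d^{k-2}),\qquad X^k=\{\Phi\in Y^{k+1}:\Phi'\in Y^k\}.
$$
We use this notation on subregions as well. Functions of $t$ alone are considered on $s\leqslant8t$, where $d^2\approx t$. The class $PY^k$ is contained in $X^k$ and is preserved by multiplication by $\chi(s/t)$. If $\Phi\in X^k$, then $\Phi-\Phi|_{s=0}\in PY^k$ on $s\leqslant8t$.

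Write $(z,\mu)=\Phi|_{s=0}$ and $L_z=4s\p_s^2+8|z|^2(s+|z|^2)^{-1}\p_s$, so that $L_0=4s\p_s^2$. The two model systems are
\begin{align*}
\cF^\out\Phi&=(L_0f-h,\ L_0h+if_t),\\
\cF^\inn(\Phi)&=\Big(L_zf-\mu,\ L_zh+i\dot z+\frac{16sf'\re(\bar z\mu)}{(s+|z|^2)^2}-\frac{2\bar z\mu^2}{s+|z|^2}\Big).
\end{align*}

\begin{lemma}\label{lem:calc}
Let $\Phi\in X^{2n}$ with $|z|\gtrsim t^n\sigma^{-2}$, and let $\Psi\in X^k$ with $k>2n$.
\begin{enumerate}
\item[(i)] Both $d\cF_\Phi\Psi$ and $\cF(\Phi+\Psi)-\cF(\Phi)$ belong to $Y^k$. If $\tilde\Phi-\Phi\in X^{2n+a}$ and $0<a\leqslant k-2n$, then $d\cF_{\tilde\Phi}\Psi$ and $\cF(\tilde\Phi+\Psi)-\cF(\tilde\Phi)$ are congruent to $d\cF_\Phi\Psi$ modulo $Y^{k+a}$.
\item[(ii)] On $s\geqslant t$ we have $\cF(\Phi)-\cF^\out\Phi\in Y^{2n+1}$ and $d\cF_\Phi\Psi-\cF^\out\Psi\in Y^{k+1}$.
\item[(iii)] On $s\leqslant8t$ we have $\cF(\Phi)-\cF^\inn(\Phi)\in Y^{2n+1}$ and $d\cF_\Phi\Psi-d\cF^\inn_\Phi\Psi\in Y^{k+1}$.
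\end{enumerate}
\end{lemma}
\begin{proof}
Since $|f|\approx|z|$ on $s\leqslant t^{2n}$, we have $1/D\in S(1/P)$. The formulas for $\cF$ show that each linear term belongs to $Y^{2n}$, and each nonlinear term to $(d^{4n}/P)Y^{2n}\subset Y^{2n}$. Varying any factor in the direction $\Psi$ gains $d^{k-2n}$. This includes the factor $1/D$, whose relative variation lies in $S(d^{2n+k}/P)$. The same count for second variations, together with Taylor's formula, proves (i).

The terms containing $\kappa-1$ or $\alpha$ gain a factor $d$. On $s\geqslant t$ we have $d^{4n}/P\lesssim d^2$, which proves (ii). On $s\leqslant8t$, we pass from $\cF$ to $\cF^\inn$ by dropping these terms, dropping $sf'$ in comparison with $f$, and replacing $f,h,f_t$ by $z,\mu,\dot z$ wherever they carry no $s$-derivative. Each of the last two operations makes a relative error in $S(P/d)\subset S(d)$, and the same is true of the variations. This proves (iii).
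\end{proof}

\subsection{The inner system}
Let $L_z^{-1}e$ be the smooth solution to $L_zg=e$ with $g|_{s=0}=0$. It is given by
$$
g'(s)=\frac14\int_0^1\frac{x\,(s+|z|^2)^2}{(xs+|z|^2)^2}\,e(xs)\,dx .
$$
The integral of the kernel is $O(\log(2+s/|z|^2))$, and $x/(xs+|z|^2)\leqslant1/(s+|z|^2)$. For $z$ as in Lemma~\ref{lem:calc}, it follows that
\begin{equation}\label{eq:Linv}
L_z^{-1}:S(d^a)\to S(Pd^a)\quad\text{on }s\leqslant8t .
\end{equation}
Define functions of $y\geqslant0$ by
$$
\omega_0=L_1^{-1}1,\qquad\omega_2=L_1^{-1}\frac{8y\omega_0'}{(1+y)^2},\qquad\omega_1=\omega_2-L_1^{-1}\frac2{1+y}.
$$
We have $4\omega_0'=(1+1/y)^2\{\log(1+y)-y/(1+y)\}$. Consequently both $8y^2\omega_0'/(1+y)^4$ and $2y/(1+y)^3$ have integral one over $(0,\infty)$. Hence, as $y\to\infty$,
$$
\omega_0=\tfrac14y(\log y-2)+O(\log^2y),\quad\omega_1=O(\log^2y),\quad\omega_2=\tfrac14y+O(\log^2y),
$$
and the remainders keep their size under powers of $y\p_y$. With $y=s/|z|^2$, the pair
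\begin{equation}\label{eq:in}
\Phi^\inn[z,\mu]=\big(z+|z|^2\mu\,\omega_0,\ \ \mu-i|z|^2\dot z\,\omega_0-\bar z\mu^2\omega_1-z|\mu|^2\omega_2\big)
\end{equation}
solves $\cF^\inn=0$ for arbitrary functions $z(t)\neq0$ and $\mu(t)$. If $(z,\mu)\in Y^{2n+1}$ and $|z|\gtrsim t^n\sigma^{-2}$, it belongs to $X^{2n}$ on $s\leqslant8t$. On $t\leqslant s\leqslant8t$, modulo $PY^{2n+1}$,
\begin{equation}\label{eq:inexp}
\Phi^\inn\equiv(z,\mu)+\frac s4\Big(\log\frac s{|z|^2}-2\Big)(\mu,-i\dot z)-\frac s4\Big(0,\frac{|\mu|^2}{\bar z}\Big).
\end{equation}
The variation of \eqref{eq:in} in a direction $(z_1,\mu_1)\in Y^{k+1}$ belongs to $X^k$ and solves the linearized inner system. It satisfies the variation of \eqref{eq:inexp} modulo $PY^{k+1}$.

\subsection{The outer system}
We use the following functions of $p=-\p_t$, where $\gamma_E$ is Euler's constant:
\begin{align*}
p^{-1/2}\varphi&=\frac1{\sqrt\pi}\int_t^\infty\frac{\varphi(r)\,dr}{(r-t)^{1/2}},\qquad
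p^{1/2}\varphi=\frac1{2\sqrt\pi}\int_t^\infty\frac{\varphi(t)-\varphi(r)}{(r-t)^{3/2}}\,dr,\\
(\log p)\varphi&=(\sigma-\gamma_E)\varphi(t)+\int_t^{2t}\frac{\varphi(t)-\varphi(r)}{r-t}\,dr-\int_{2t}^\infty\frac{\varphi(r)}{r-t}\,dr .
\end{align*}
These formulas are checked on $\varphi=e^{-pt}$ with $\re p>0$. For $\varphi\in C_0^\infty(0,\infty)$ each result is smooth at $t=0$. By \emph{renormalization at order $a$} we mean subtracting its Taylor polynomial of degree $\lfloor a\rfloor$ there. The subtraction is made under the integral sign, and the resulting formula is used for more general $\varphi$.

Let $k=2n$, or let $k>2n$ be a noninteger. We say that a pair $(z,\mu)$ of smooth functions on $(0,\infty)$ \emph{has order $k$} if, for all $j$,
$$
|(t\p_t)^jz|+t^{1/2}|(t\p_t)^j\mu|\leqslant C_j
\begin{cases}t^n\langle\sigma\rangle^{-\nu}&(k=2n),\\ t^{k/2}&(k>2n).\end{cases}
$$

\begin{lemma}\label{lem:out}
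\textup{(i)} If $(z,\mu)$ has order $k$, then $\cF^\out=0$ has a solution $\Phi^\out[z,\mu]\in X^k$ on $s\geqslant t$ such that, on $t\leqslant s\leqslant8t$ and modulo $PY^{k+1}$,
\begin{align}
\Phi^\out\equiv{}&(z,\mu)+\frac{s\log s}4(\mu,-i\dot z)\notag\\
&+\frac s8\Big((\log p+c_0)\mu+c_1p^{-1/2}\dot z,\ -i\big\{(\log p+c_0)\dot z+c_2p^{1/2}\mu\big\}\Big).\label{eq:outexp}
\end{align}
Here $c_0,c_1,c_2$ are absolute constants. The operators are renormalized at order $(k-1)/2$ in the first component and at order $k/2-1$ in the second.

\textup{(ii)} Let $k>2n$ be a noninteger, and let $e\in Y^k$ vanish on $s\leqslant2t$. Then $\cF^\out\Psi=e$ has a solution $\Psi\in X^k$ such that $\Psi\equiv s\,\mathbf a(t)$ modulo $PY^{k+1}$ on $s\leqslant2t$, where $\mathbf a\in Y^k$.
\end{lemma}
\begin{proof}
Both parts use the same summation of dyadic pieces. Suppose that $f_j=a_j2^{-jk}G_j(4^jt,2^js)$, where the $G_j$ have the following properties uniformly in $j$. They vanish for $t\geqslant C$. They decrease rapidly as $s\to\infty$, with all derivatives. For $0\leqslant t\leqslant1/C$ they are smooth up to $s=0$ and vanish there. Near the origin they solve
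\begin{equation}\label{eq:free}
L_0^2f+if_t=0 .
\end{equation}
Let $\Pi_j$ be the part of the Taylor series of $f_j$ at the origin consisting of the monomials $t^as^l$ with $2a+l\leqslant k$. By homogeneity, $\Pi_j$ solves \eqref{eq:free}. If $2^jd$ is sufficiently large or sufficiently small, then rapid decrease or Taylor's formula, respectively, gives
$$
|\p_t^a\p_s^l(f_j-\Pi_j)|\lesssim a_j\,d^{k-2a-l}\min\big\{(2^jd)^{\lfloor k\rfloor-k},(2^jd)^{\lfloor k\rfloor+1-k}\big\}.
$$
We shall have $a_j=\langle j\rangle^{-\nu}$ if $k=2n$. Otherwise we shall have $a_j\leqslant1+2^{\ep j}$, with $\ep>0$ arbitrarily small. In either case $\sum_j(f_j-\Pi_j)$ converges. Near any point it is the sum of boundedly many $f_j$ with $2^jd\approx1$ and of a function $g$ satisfying
\begin{equation}\label{eq:par}
|\p_t^a\p_s^lg|\lesssim d^{k-2a-l-\ep},\qquad g|_{s=0}=0 .
\end{equation}
For such a $g$, the pair $(g,L_0g)$ obeys the bounds of $X^k$. On $s\leqslant8t$ it equals its term linear in $s$ modulo $PY^{k+1}$.

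(i) First let $z$ and $\mu$ be supported in $[1/4,4]$, and write $\hat z(p)=\int e^{pt}z\,dt$. In terms of the modified Bessel function $K_1$, put $\mathsf K(x)=\sqrt xK_1(\sqrt x)$ for $|\arg x|<\pi$. It solves $4x\mathsf K''=\mathsf K$. It has the form $\mathsf K^0(x)+\mathsf K^1(x)\log x$ with entire $\mathsf K^0$ and $\mathsf K^1$, and
$$
\mathsf K(x)=1+\tfrac14x(\log x+2\gamma_E-\log4-1)+O(x^2\log x).
$$
For $|x|\geqslant1$, each of its derivatives is $O(|x|e^{-\re\sqrt x})$. Set $q_+=e^{i\pi/4}p^{1/2}$, $q_-=e^{-3\pi i/4}p^{1/2}$, $A_\pm=(\hat z\pm\hat\mu/q_+)/2$, and
$$
f=\frac1{2\pi i}\int_{\re p=1}e^{-pt}\sum_\pm A_\pm\mathsf K(q_\pm s)\,dp,\qquad h=L_0f .
$$
Since $q_\pm^2=ip$, the function $f$ solves \eqref{eq:free}. Shifting the contour to the right shows that it vanishes for $t>4$. It decreases rapidly in $s$, because $A_\pm$ decrease rapidly and $\re\sqrt{q_\pm}\gtrsim|p|^{-3/4}$ on the contour.

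As $s\to0$, $f$ has a differentiable expansion in the functions $s^l$ and $s^l\log s$. The coefficient of $s^l\log s$ comes from $\sum_\pm A_\pm q_\pm^l$, which is a polynomial in $p$ times $\hat z$ or $\hat\mu$. It therefore vanishes for $t<1/4$, and there $f$ is smooth up to $s=0$. Moreover $\log q_\pm=\frac12\log p-\frac{i\pi}4\pm\frac{i\pi}2$. Hence the first terms of $(f,h)$ are those of \eqref{eq:outexp} without renormalization, with
$$
c_0=4\gamma_E-4\log2-2-i\pi/2,\qquad c_2=-\pi e^{i\pi/4},\qquad c_1=ic_2 .
$$
The remainder is $O(s^2\log s)$, and keeps this size under powers of $\p_t$ and $s\p_s$.

In general, split $(z,\mu)$ into pieces supported where $t\approx4^{-j}$, $j\in\mathbb Z$, and construct $f_j$ by rescaling. The expansion just obtained is invariant under this rescaling. Put $f=\sum_j(f_j-\Pi_j)$ and $\Phi^\out=(f,L_0f)$. The effect of $\Pi_j$ on the coefficients of $s$ is exactly the stated renormalization. On $s\geqslant t$ the factor $\log(2d/s)$ is $O(d^{-\ep})$, and (i) follows.

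(ii) On $s\leqslant2t^{1/2}$ set
$$
\Psi^{(0)}(t,s)=\frac14\int_0^s\frac{s-r}{r}\,e(t,r)\,dr\in PY^k .
$$
Then $L_0\Psi^{(0)}=e$, and hence $e-\cF^\out\Psi^{(0)}\in(P/d)Y^k$. Repeating this with the new error gives $\Psi^{(j)}\in P(P/d)^jY^k$, all vanishing on $s\leqslant2t$. Form the asymptotic sum $\sum_j\chi(s/(\ep_jt^{1/2}))\Psi^{(j)}$, with $\ep_j\downarrow0$ sufficiently fast. After subtracting it, we may assume that $e=(e_1,e_2)$ belongs to $(P/d)^jY^k$ for every $j$ and still vanishes on $s\leqslant2t$. Then each $s$-derivative of $e$ costs only $1/d$, and $e$ vanishes to infinite order as $s/d\to0$.

Split $e_2+L_0e_1$ into pieces $e^j$, $j\geqslant0$, supported where $d\approx2^{-j}$. Solve $(\Delta^2+i\p_t)w_j=e^j/\zeta$ on $\RR^2$ by the Fourier transform, with $w_j=0$ for large $t$. After rescaling, the sources are bounded in $C_0^\infty$ and the time interval is bounded, so the solutions are bounded in the Schwartz class. By rotational symmetry $f_j=\zeta w_j$ is a smooth function of $(t,s)$ which vanishes at $s=0$, and $L_0^2f_j+i\p_tf_j=e^j$. Thus $g=\sum_j(f_j-\Pi_j)$ satisfies \eqref{eq:par}, and $\Psi=(g,L_0g-e_1)$ is the desired solution.
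\end{proof}

\subsection{The matching equations}
By \eqref{eq:inexp} and \eqref{eq:outexp}, on $t\leqslant s\leqslant8t$ we have
\begin{equation}\label{eq:match}
\Phi^\out-\Phi^\inn\equiv\tfrac18s\,(\cM_1,-i\cM_2)\quad\text{modulo }PY^{2n+1},
\end{equation}
where
\begin{align*}
\cM_1&=(\log p+\log|z|^4+c_0+4)\mu+c_1p^{-1/2}\dot z,\\
\cM_2&=(\log p+\log|z|^4+c_0+4)\dot z+c_2p^{1/2}\mu+2i|\mu|^2/\bar z .
\end{align*}
Let $d\cM$ be the linearization of $\cM=(\cM_1,\cM_2)$. When it acts on a pair of order $k$, we use the renormalization corresponding to $k$.

\begin{lemma}\label{lem:mod}
There is an irrational $\delta\in(0,1/4)$ with the following properties.
\begin{enumerate}
\item[(i)] For every $c>0$ there is a pair $(z,\mu)$ of order $2n$ such that $z=ct^n\sigma^{-\nu}(1+o(1))$ and $\cM(z,\mu)\in Y^{2n+4\delta}$.
\item[(ii)] Let $k>2n$ be a noninteger and $\mathbf a(t)\in Y^{k+\delta}$. There is a pair $(z_1,\mu_1)$ of order $k$ such that $d\cM_{(z,\mu)}(z_1,\mu_1)+\mathbf a\in Y^{k+4\delta}$.
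\end{enumerate}
\end{lemma}
\begin{proof}
With $\ell=k/2$, write the unknown pair as $(t^\ell Z(\sigma),t^{\ell-1/2}\Omega(\sigma))$, and the derivative of its first component as $t^{\ell-1}B(\sigma)$. Thus $Z(\sigma)=\int_0^\infty e^{-\ell x}B(\sigma+x)\,dx$. We use the norms
$$
|F|_{\theta,a}=\sup_{\sigma\in\RR}\,\langle\sigma\rangle^a\|F\|_{C^\theta[\sigma,\sigma+1]},
$$
with $\theta=1/4$ for $B$ and $\cM_2$, and $\theta=3/4$ for $\Omega$ and $\cM_1$.

Apart from the term $\sigma\varphi$ in $\log p$, the renormalized operators become convolutions in $\sigma$. Consider first the range $t<r<2t$. For $p^{-1/2}$ and $p^{1/2}$ it gives a local fractional integral and a local fractional derivative of order $1/2$. They map $C^{1/4}$ to $C^{3/4}$ and $C^{3/4}$ to $C^{1/4}$, respectively \cite[Chapter XII, \S8]{Zyg}. For $\log p$ it gives
$$
\Gamma F(\sigma)=\int_0^1\{F(\sigma)-F(\sigma-x)\}\frac{dx}x
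$$
plus a convolution with a bounded kernel of compact support.

Next consider the range $r>2t$, together with the renormalization at order $a$. Apart from a constant multiple of $F$, it gives $\int\mathsf k(x)F(\sigma+x)\,dx$, where $x=\log(t/r)$. For $x<-\log2$, the kernel $\mathsf k$ and its derivative are $O(e^{(\lfloor a\rfloor+1-a)x})$. For $x>-\log2$, it is a linear combination of the functions $e^{-(a-l)x}$ with integers $0\leqslant l\leqslant a$. For $\log p$ all the coefficients in this combination equal $1$. If $a$ is not an integer, the kernel has bounded variation and exponential decay, so it maps weighted bounded functions to weighted Lipschitz functions. If $a$ is an integer, there is in addition a multiple of $\int_\sigma^\infty F$. This happens only in $\cM_2$ with $k=2n$. Below, $K$ stands for various operators that are bounded in the relevant norms.

We replace $\Gamma$ by the operator $\Gamma_\delta$ in which the integral is restricted to $x\geqslant e^{-2\delta\sigma}$. If all derivatives of $F$ are bounded, then $(\Gamma-\Gamma_\delta)F$ and its derivatives are $O(t^{2\delta})$, which is an allowed error. Moreover, with an absolute constant $C$,
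\begin{equation}\label{eq:trunc}
\|\Gamma_\delta F\|_{C^\theta[\sigma,\sigma+1]}\leqslant C(\delta\sigma+1)\|F\|_{C^\theta[\sigma-1,\sigma+1]}\qquad(\sigma\geqslant1).
\end{equation}

(i) We have $\sigma+\log|z|^4=-(4n-1)\sigma+4\log|Z|$. It therefore suffices to solve, for large $\sigma$,
\begin{align*}
(4n-1)\sigma\Omega&=(\Gamma_\delta+4\log|Z|)\Omega+K\Omega+KB,\\
(4n-1)\sigma B&=\int_\sigma^\infty(B+c_3\Omega)+(\Gamma_\delta+4\log|Z|)B+KB+K\Omega+2i\frac{|\Omega|^2}{\bar Z},
\end{align*}
where $c_3$ is a constant. Since $(4n-1)(\nu-1)=1$, the function $B_0=nc\langle\sigma\rangle^{-\nu}$ satisfies $(4n-1)\sigma B_0-\int_\sigma^\infty B_0=O(\sigma^{-\nu-1})$. Put $B=B_0+B_1$ and divide by $(4n-1)\sigma$. Multiply the resulting expressions for $(B_1,\Omega)$ by $1-\chi(\sigma/\sigma_0)$. This defines a map on the unit ball of the norm
$$
\max\{|B_1|_{1/4,\,\nu+1/2},\ |\Omega|_{3/4,\,\nu+3/4}\}.
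$$
On this ball $Z=c\sigma^{-\nu}(1+O(\sigma^{-1/2}))$. As $\sigma_0\to\infty$, the image of zero tends to zero. The term $\int_\sigma^\infty B_1$ contributes
$$
\frac1{(4n-1)(\nu-1/2)}+o(1)\leqslant\frac25+o(1)
$$
to the Lipschitz constant. By \eqref{eq:trunc}, the terms with $\Gamma_\delta$ contribute $C\delta+o(1)$. Every other term contributes $O(\sigma_0^{-1/4})$. For small $\delta$ and large $\sigma_0$, the map is a contraction of the ball.

The $l$-th derivative of the image of $(B_1,\Omega)$ is the differential of the map applied to $\p_\sigma^l(B_1,\Omega)$, plus terms controlled by lower derivatives. By induction on $l$, the Picard iterates have all derivatives bounded in the same norm. Hence so does the fixed point, and (i) follows.

(ii) We use the unweighted norms. The equations are linear, have the same left hand sides as before, and contain no term $\int_\sigma^\infty$. Their coefficients are built from $\log|Z|$, $B/Z$ and $\Omega/Z$ for the solution in (i), and these are $O(\log\sigma)$ with all derivatives. The data are bounded with all derivatives. The Lipschitz constant is thus $C\delta+o(1)$, with $C$ independent of $k$. We conclude as before, with $\sigma_0$ depending on $k$.
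\end{proof}

\subsection{Improvement to infinite order}
Fix $(z,\mu)$ as in Lemma~\ref{lem:mod}, and put
$$
\Phi_0=\chi(s/t)\,\Phi^\inn[z,\mu]+(1-\chi(s/t))\,\Phi^\out[z,\mu].
$$
By \eqref{eq:match}, $\Phi_0-\Phi^\inn\in X^{2n+4\delta}$ on $s\leqslant8t$. Hence $\Phi_0\in X^{2n}$, and Lemma~\ref{lem:calc} gives $\cF(\Phi_0)\in Y^{2n+4\delta}$.

\begin{proposition}\label{prop:app}
There is a smooth map $U:(0,t_0]\times\Sigma\to\Sp$, equal to $\underline u$ outside a fixed compact set, such that
$$
U_t-U\times W(U)=O(t^\infty).
$$
Near $x_0$ it has the form \eqref{eq:frame}, where $(f,\kappa\cT(f))-\Phi_0\in X^{2n+3\delta}$. Away from $x_0$ it is smooth up to $t=0$, and $u^*=U(0,\cdot)$ is as described in Theorem~\ref{thm:main}~\textup{(ii)}.
\end{proposition}
\begin{proof}
Let $k=2n+j\delta$ with an integer $j\geqslant3$, and let $e=(e_1,e_2)\in Y^{k+\delta}$. We first find $\Psi\in X^k$ such that
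\begin{equation}\label{eq:step}
d\cF_{\Phi_0}\Psi+e\in Y^{k+3\delta}.
\end{equation}
Set $\Psi_1=\chi(s/4t)(g,\eta)$, where
$$
g=-L_z^{-1}e_1,\qquad\eta=-L_z^{-1}\Big(e_2+\frac{16sg'\re(\bar z\mu)}{(s+|z|^2)^2}\Big).
$$
By \eqref{eq:Linv}, $\Psi_1\in PY^{k+\delta}$. Since $\Psi_1$ vanishes at $s=0$, we have $d\cF^\inn\Psi_1=-e$ on $s\leqslant4t$. By Lemma~\ref{lem:calc}, $d\cF_{\Phi_0}\Psi_1+e$ is therefore congruent modulo $Y^{k+1}$ to some $e^*\in Y^{k+\delta}$ which vanishes on $s\leqslant2t$. Lemma~\ref{lem:out}~(ii) gives $\Psi_2\in X^{k+\delta}$ with $\cF^\out\Psi_2=-e^*$.

Let $\Psi^\inn$ be the variation of $\Phi^\inn$ in a direction $(z_1,\mu_1)$ of order $k$, and let $\Psi^\out=\Psi_2+\Phi^\out[z_1,\mu_1]$. By Lemma~\ref{lem:mod}~(ii), we can choose $(z_1,\mu_1)$ so that $\Psi^\out-\Psi^\inn\in PY^{k+4\delta}$ on $t\leqslant s\leqslant2t$. Then
$$
\Psi=\Psi_1+\chi(s/t)\Psi^\inn+(1-\chi(s/t))\Psi^\out
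$$
belongs to $X^k$. It satisfies \eqref{eq:step} on $s\leqslant2t$ by Lemma~\ref{lem:calc}~(i) and (iii), and on $s\geqslant2t$ by Lemma~\ref{lem:calc}~(ii).

Suppose now that $\Phi-\Phi_0\in X^{2n+3\delta}$ and $e=\cF(\Phi)\in Y^{k+\delta}$. This holds for $\Phi=\Phi_0$ and $j=3$. By \eqref{eq:step} and Lemma~\ref{lem:calc}~(i), $\cF(\Phi+\Psi)\in Y^{k+3\delta}$, so we can pass from $j$ to $j+1$. Sum the corrections with cutoffs $\chi(d/\ep_j)$, where $\ep_j\downarrow0$ sufficiently fast. We obtain $(f,h)\in\Phi_0+X^{2n+3\delta}$ with $\cF(f,h)\in Y^k$ for all $k$. Since $P\gtrsim d^{4n}$, every derivative of $\cF(f,h)$ is $O(d^l)$ for all $l$. The same then holds for $\cF_2(f,\kappa\cT(f))$.

For $s>0$, the function $f$ is smooth up to $t=0$. The equation $\cF_2(f,\kappa\cT(f))=0$ determines a formal power series in $t$ with initial value $f(0,s)$. All the functions involved grow at most polynomially in $1/s$. By induction, the coefficients of this series therefore differ from the Taylor coefficients of $f$ by functions which are flat at $s=0$. Borel's lemma gives a smooth function with these differences as its Taylor coefficients, and this function is flat at the origin. After adding it to $f$, we have $\cF_2(f,\kappa\cT(f))=O(t^\infty)$ on a fixed disc. Since $D\gtrsim t^{2n+1}$, the map \eqref{eq:frame} solves \eqref{eq:ext} there up to $O(t^\infty)$.

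Finally define $u^*$ by $w=\chi(s/s_1)f(0,s)/\zeta$ on $s\leqslant2s_1$, and by $\underline u$ elsewhere. We have $|\nabla^lw|\lesssim|\zeta|^{4n-1-l-\ep}$ uniformly in $s_1$. Thus $u^*\to\underline u$ in $C^2$ as $s_1\to0$. Outside the disc $\{s\leqslant s_1/4\}$, apply Borel's lemma to the formal solution to \eqref{eq:ext} with initial value $u^*$. On $s_1/4<s<s_1$ the two maps have the same Taylor series in $t$. We join them by a partition of unity and project to $\Sp$.
\end{proof}

\section{Finite Time Blow-up}\label{sec:blow}

\subsection{The energy estimate for the linearized equation}
Let $U$ be as in Proposition~\ref{prop:app}, and let $h=\kappa\cT(f)$ and $\tau=\tau(U)$. The function $z_*=f(t,0)$ satisfies $z_*=z(1+O(t^\delta))$. Put
$$
b=\dot z_*/z_*,\qquad\rho=\min\{(s+|z_*|^2)^{1/2},\ t^{1/4}\},
$$
with $\rho=t^{1/4}$ outside the coordinate disc. Then $|(t\p_t)^jb|\lesssim1/t$ and $|\nabla\rho|\lesssim1$. We say that a function or a section is $\cO(t^a\rho^{a'})$ if it is $O(t^a\rho^{a'})$ and remains so under every operator $\rho^l\nabla^l(t\nabla_t)^j$. No logarithmic loss is allowed here.

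We regard $U^{-1}T\Sp$ as a hermitian line bundle with $J=i$, and products of sections are tensor products over $\mathbb C$. In an oriented orthonormal frame of $\Sigma$, set
$$
A=\nabla_1+i\nabla_2,\quad\bar A=\nabla_1-i\nabla_2,\quad\psi=U_1+iU_2,\quad\phi=U_1-iU_2 .
$$
Repeated derivatives are taken with the Levi-Civita connection of $\Sigma$, so that $\tau=\bar A\psi$. Let $\Xi$ be the real vector field defined by $\Xi\zeta=\chi(s/t^{1/2})\,b\,\zeta$, which moves with the bubble. Put $V=U_t+dU(\Xi)$ and $\cD=\nabla_t+\nabla_\Xi$.

\begin{lemma}\label{lem:bounds}
We have $U=\cO(1)$ as an $\RR^3$-valued function, and
$$
\psi=\cO(t^{-1/2}\rho),\qquad A\tau=\cO(t^{-1}\rho),\qquad V=\cO(t^{-3/2}\rho^2).
$$
In particular $\phi=\cO(\rho^{-1})$, $U_t=\cO(t^{-1})$ and $\tau=\cO(t^{-1/2})$.
\end{lemma}
\begin{proof}
Outside $\{s\leqslant t^{1/2}\}$ we have $\rho=t^{1/4}$ and $|\p_t^j\nabla^lU|\lesssim t^{-j-l/4}$, which implies all the claims there. On $s\leqslant t^{1/2}$ we have $D\approx\rho^2$ and
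$$
f=\cO(\rho),\qquad f',h=\cO(t^{-1/2}\rho),\qquad h'=\cO(t^{-1}\rho).
$$
For $s\geqslant t$ this follows from $(f,h)\in X^{2n}$ and $\rho\geqslant t^{1/2}$. For $s\leqslant t$ it follows from \eqref{eq:in}, since $t|\dot z|+t^{1/2}|\mu|\lesssim|z|$, with the corresponding bounds for derivatives. The remainder in $X^{2n+3\delta}$ gains a power of $t$, which absorbs the losses in the definition of $S$.

By \eqref{eq:frame}, $U$ and $\mathbf e$ are $\cO(1)$. The other claims follow from
\begin{gather*}
\psi=\frac{4\sqrt\kappa\,\zeta^2f'}D\,\mathbf e,\qquad
A\tau=\frac{4\sqrt\kappa\,\zeta^2}D\Big(h'-\frac{2\bar ff'h}D\Big)\mathbf e,\\
V=\frac{2\zeta}D\big\{(\p_t-b)(f-z_*)+2(\re b)sf'\big\}\mathbf e,
\end{gather*}
because $f-z_*=\cO(t^{-1/2}\rho^3)$.
\end{proof}

For a section $\xi$ of $U^{-1}T\Sp$, define
\begin{align*}
\cN(\xi)^2&=\|\bar AA\xi\|^2+t^{-1}\|\xi\|^2,\\
\cG(\xi)&=(\cH\xi,\xi)+(i\xi,\nabla_\Xi\xi)+C_1t^{-1}\|\xi\|^2 .
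\end{align*}

\begin{proposition}\label{prop:lin}
If $C_1$ is large, then $\cG\approx\cN^2$ uniformly in $t\in(0,t_0]$. If moreover $\nabla_t\xi=i\cH\xi+F$, then
\begin{equation}\label{eq:lin}
\frac d{dt}\cG\leqslant\frac Ct\,\cG+Ct^{-C}\|F\|_{H^2}\,\cG^{1/2}.
\end{equation}
\end{proposition}
\begin{proof}
On $\Sp$ we have $R(\xi,\eta)=-i\im(\bar\xi\eta)$. With $\Theta=(|\phi|^2-|\psi|^2)/4$, this gives
\begin{equation}\label{eq:weitz}
\bar AA=\Delta+\Theta,\qquad A\bar A=\Delta-\Theta,\qquad
\cJ\xi=\bar AA\xi+\tfrac12|\psi|^2\xi-\tfrac12\phi\psi\bar\xi .
\end{equation}
On tensor-valued sections, the first two identities acquire a bounded term from the curvature of $\Sigma$. We claim that
\begin{equation}\label{eq:hardy}
\|\nabla A\xi\|+\|\phi A\xi\|+t^{-1/2}\sum_{l=0}^2\|\rho^l\nabla^l\xi\|\lesssim\cN(\xi).
\end{equation}
First, $\|A\xi\|^2=-(\bar AA\xi,\xi)\leqslant t^{1/2}\cN^2$. Apply the second identity of \eqref{eq:weitz} to $A\xi$. Since $|\psi|^2\lesssim t^{-1/2}$, we get
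$$
\|\nabla A\xi\|^2+\tfrac14\|\phi A\xi\|^2\leqslant\|\bar AA\xi\|^2+Ct^{-1/2}\|A\xi\|^2\lesssim\cN^2 .
$$
The first identity gives $\|\nabla\eta\|\lesssim\|A\eta\|+\|\eta/\rho\|$. With $\eta=\rho\xi$, this bounds $\rho\nabla\xi$. With $\eta=\rho^2\bar A\xi$ and $A\bar A\xi=\bar AA\xi-2\Theta\xi$, it bounds $\rho^2\nabla\bar A\xi$. This proves \eqref{eq:hardy}.

Next we compute the Hessian. Along $\exp_U(\ep\xi)$, the first covariant derivative of the tension field at $\ep=0$ is $\cJ\xi$. By $\nabla R=0$ and the Bianchi identity, the second is $R(\xi,\tau)\xi+4\sum_jR(\xi,U_j)\nabla_j\xi$. We have
$$
4\langle\tau,R(\xi,U_j)\nabla_j\xi\rangle=\re\{\tau U_j\nabla_j(\bar\xi^2)\}-2\re\{\bar\xi\bar\tau U_j\nabla_j\xi\},
$$
and $2\sum_jU_j\nabla_j=\phi A+\psi\bar A$. Integrating the first term by parts, we obtain
\begin{align}
(\cH\xi,\xi)={}&\|\cJ\xi\|^2-\alpha(\cJ\xi,\xi)-\|\im(\bar\xi\tau)\|^2-(\phi A\xi+\psi\bar A\xi,\ \tau\xi)\notag\\
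&-\re\int_\Sigma\bar\xi^2\Big(\tau^2+\frac12\phi A\tau+\frac12\psi\bar A\tau\Big).\label{eq:hess}
\end{align}
The last parenthesis is $\cO(t^{-1})$ by Lemma~\ref{lem:bounds}.

Let $\cR$ be the class of real linear operators of the form $t^{-1/2}\sum_{l\leqslant2}\cO(\rho^l)\nabla^l$. By \eqref{eq:weitz} and \eqref{eq:hess}, the form $(\cH\xi,\xi)-\|\bar AA\xi\|^2$ is a finite sum of terms $(S_1\xi,S_2\xi)$. Here $S_1$ is $\bar AA$, $\phi A$ or an element of $\cR$, and $S_2\in\cR$ has order zero. The form $(i\xi,\nabla_\Xi\xi)$ is of the same kind. By \eqref{eq:hardy}, each of these terms is $O(t^{-1/2}\|\xi\|\cN)$. This proves $\cG\approx\cN^2$ for large $C_1$. By polarization we also get
\begin{equation}\label{eq:bil}
|(\cH\xi,\eta)|\lesssim\cN(\xi)\cN(\eta).
\end{equation}

We now differentiate in time. On the whole of $\Sigma$, the endomorphism $\nabla\Xi$ equals multiplication by $b$ plus $\cO(t^{-3/2}\rho^2)$. Also $R(V,U_j)=\cO(t^{-3/2}\rho)$. The Ricci identity and $\cD U_j=\nabla_jV-dU(\nabla_j\Xi)$ therefore give
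\begin{gather*}
[\cD,A]+\bar bA,\ \ [\cD,\bar A]+b\bar A\ =\ \cO(t^{-3/2}\rho^2)\nabla+\cO(t^{-3/2}\rho),\\
\cD\phi+b\phi=\cO(t^{-3/2}\rho),\qquad\dv\Xi=2\re b+\cO(t^{-3/2}\rho^2).
\end{gather*}
Consequently $[\cD,S]+2(\re b)S\in t^{-1}\cR$ for $S=\bar AA$ and for $S=\phi A$. Similarly $[\cD,\cR]\subset t^{-1}\cR$. Apply the identity $\frac d{dt}\int g=\int(\p_t+\Xi+\dv\Xi)g$ to each term of the Hessian. By \eqref{eq:hardy},
\begin{equation}\label{eq:d1}
\frac d{dt}(\cH\xi,\xi)=2(\cH\xi,\cD\xi)+O(\cN^2/t)=2(\cH\xi,\nabla_\Xi\xi+F)+O(\cN^2/t).
\end{equation}
On the other hand, $[\nabla_t,\nabla_\Xi]=\cO(t^{-2}\rho)\nabla+\cO(t^{-2})$. Integration by parts gives
\begin{equation}\label{eq:d2}
\frac d{dt}(i\xi,\nabla_\Xi\xi)=\big(-\cH\xi+iF,\ 2\nabla_\Xi\xi+(\dv\Xi)\xi\big)+O(\cN^2/t).
\end{equation}
The terms $(\cH\xi,\nabla_\Xi\xi)$ in \eqref{eq:d1} and \eqref{eq:d2} cancel. By \eqref{eq:hardy} we have $\cN((\dv\Xi)\xi)\lesssim\cN(\xi)/t$, so the other term containing $\cH\xi$ in \eqref{eq:d2} is $O(\cN^2/t)$ by \eqref{eq:bil}. Finally, \eqref{eq:bil} gives $\frac d{dt}\|\xi\|^2=O(\cN^2)+2(F,\xi)$. All the terms containing $F$ are $O(t^{-C}\|F\|_{H^2}\cN)$, and \eqref{eq:lin} follows.
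\end{proof}

\subsection{Construction of the solution}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
As in \cite{CO,O2}, we use a parabolic regularization. For $0<t_1<t_0$, put $\ep=e^{-1/t_1}$, $J_uy=u\times y$ and $J_u^\ep=J_u+\ep J_u^2$. Consider
\begin{equation}\label{eq:reg}
u_t=J^\ep_uW(u),\qquad u(t_1)=U(t_1).
\end{equation}
Written for a vector field along the initial map, this is a quasilinear system whose principal symbol at a unit covector has the eigenvalues $-\ep\pm i$. By the theory of parabolic systems \cite{Eid}, it has a local smooth solution, which continues as long as all its Sobolev norms stay bounded. Put $v=u-U$. All constants below are independent of $t_1$. In particular $\ep=O(t^\infty)$ on $t\geqslant t_1$.

We work on an interval $[t_1,t_2]\subset[t_1,t_0]$ on which
\begin{equation}\label{eq:boot}
\|v\|_{H^{26}}\leqslant1,\qquad\|v\|\leqslant t^{K_0},
\end{equation}
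where the constant $K_0$ is chosen below.

We begin with the estimate of lowest order. Let $\xi=v-(v\cdot U)U$. Since $v\cdot U=-|v|^2/2$, we have $|\xi|\approx|v|$ and $\nabla_t\xi=i\cH\xi+F$. Here $F$ consists of the error of $U$, of terms with a factor $\ep$, and of terms which are at least quadratic in $v$ and its derivatives up to order four. By Lemma~\ref{lem:bounds}, \eqref{eq:boot} and interpolation,
$$
\|F\|_{H^2}\lesssim t^{-C}\|v\|_{H^6}^2+O(t^\infty)\lesssim t^{-C}\|v\|^{3/2}+O(t^\infty).
$$
For a large fixed $K_0$, \eqref{eq:lin} yields $\frac d{dt}\cG\leqslant C\cG/t+O(t^\infty)$. Since $\cG(t_1)=0$, Gronwall's inequality and interpolation give
\begin{equation}\label{eq:low}
\|v\|+\|v\|_{C^5}=O(t^\infty).
\end{equation}

We turn to higher derivatives. Let $j\geqslant6$ and $k=4j+2$, and write $v^{(l)}=\p_t^lv$. By repeated use of the equation, $v^{(l)}$ is $O(t^\infty)$ plus a sum of monomials in $v$ and its spatial derivatives. Each monomial contains at most $4l$ derivatives, and its coefficient has all derivatives bounded by powers of $1/t$. The Gagliardo--Nirenberg product inequality, applied to $\nabla v$ and to $\nabla^4v$, gives the following two facts.
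\begin{enumerate}
\item[(a)] A monomial with at most $k$ derivatives in total, and at most $k-1$ on each factor, has $L^2$-norm $O(t^{-C}\|v\|_{H^{k-1}})$. By interpolation and \eqref{eq:low}, $t^{-C}\|v\|_{H^{k-1}}\leqslant\theta\|v\|_{H^k}+O(t^\infty)$ for any fixed $C$ and $\theta>0$.
\item[(b)] A monomial with at least two factors, at most $k+4$ derivatives in total, and at most $k$ on each factor, has $L^2$-norm $O(t^{-C}\|v\|_{C^4}\|v\|_{H^k})$. By \eqref{eq:low}, this is $O(\|v\|_{H^k})$.
\end{enumerate}
Modulo $O(t^\infty)$ and monomials of type (a), we have
$$
\Delta v^{(j)}\equiv(J_u^\ep)^j\Delta^{2j+1}v,\qquad u\cdot\Delta^{2j+1}v\equiv0 .
$$
The second relation comes from differentiating $2U\cdot v+|v|^2=0$. The linearization $dW_u$ is the sum of $\Delta^2$ and a symmetric second order operator in divergence form. Set $\cG_j=(dW_uv^{(j)},v^{(j)})$. By (a) and elliptic regularity,
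\begin{equation}\label{eq:ell}
\|v\|_{H^k}^2\lesssim\cG_j+O(t^\infty),\qquad
\|v^{(j)}\|_{H^2}+\|v^{(j-1)}\|_{H^6}\lesssim\|v\|_{H^k}+O(t^\infty).
\end{equation}

Differentiating the equation for $v$ $j$ times in $t$ gives
$$
\p_tv^{(j)}=J_u^\ep\,dW_uv^{(j)}+v^{(j)}\times W(U)+j\,U_t\times\Delta^2v^{(j-1)}+F_j .
$$
Count $\p_t$ as four derivatives. Then every factor in $F_j$ carries at most $4j$ derivatives, and every term at most $4j+4$. A term linear in $v$ either has a coefficient $O(t^\infty)$ or carries at most $4j-2$ derivatives. Hence $\|F_j\|_{H^2}\lesssim\|v\|_{H^k}+O(t^\infty)$ by (a) and (b).

Insert this equation into
$$
\frac d{dt}\cG_j=2(dW_uv^{(j)},\p_tv^{(j)})+((\p_tdW_u)v^{(j)},v^{(j)}).
$$
The first term of the equation contributes $-2\ep\|J_udW_uv^{(j)}\|^2\leqslant0$. For the second, the leading contribution $(\Delta v^{(j)},\Delta v^{(j)}\times W(U))$ vanishes. The leading contribution of the third is $O(t^{-1}\|v\|_{H^k}^2)+O(t^\infty)$, because $|U_t|\lesssim1/t$. The term $(\Delta v^{(j)},\Delta F_j)$ is controlled by the bound on $F_j$. Everything else is $O(t^{-C}\|v\|_{H^k}\|v\|_{H^{k-1}})+O(t^\infty)$, and is estimated by (a). By \eqref{eq:ell},
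$$
\frac d{dt}\cG_j\leqslant\frac{C_j}t\,\cG_j+O(t^\infty),\qquad\cG_j(t_1)=O(t_1^\infty).
$$
Therefore
\begin{equation}\label{eq:flat}
\|v(t)\|_{H^k}=O(t^\infty)\quad\text{for every }k .
\end{equation}
For small $t_0$, independent of $t_1$, this improves both bounds in \eqref{eq:boot}. By continuity, the solution to \eqref{eq:reg} exists and satisfies \eqref{eq:flat} on all of $[t_1,t_0]$. As $t_1\to0$, a subsequence converges in $C^\infty_{\mathrm{loc}}((0,t_0]\times\Sigma)$ to a solution $u$ to \eqref{eq:ext}, and $u-U$ satisfies \eqref{eq:flat}.

It remains to verify (i)--(iii) for $U$ as $t\downarrow0$, with $\lambda=ct^n\sigma^{-\nu}$. Part (ii) is contained in Proposition~\ref{prop:app}. Since $z_*/\lambda\to1$ and $f-z_*=\cO(t^{-1/2}\rho^3)$, the map $U(t,\lambda\zeta)$ converges locally smoothly to the map $w=1/\zeta$. On $s\leqslant t$, the bounds of $X^{2n}$ give $|f-z_*|+|sf'|=o(\lambda)$ and $|f'|+|h|=O(t^{1/4})$. Hence, uniformly on this disc,
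$$
|dU|=(2\sqrt2+o(1))\frac\lambda{s+\lambda^2}+o(1),\qquad|\tau|\lesssim\frac{t^{1/4}}{(s+\lambda^2)^{1/2}} .
$$
The disc thus contributes $4\pi+o(1)$ to $E$ and $o(1)$ to $E_2$. On $s\geqslant t$ we have $d^2\lesssim s$, so that $|dU|+|\tau|\lesssim s^{-1/4}$. This gives the limit of $\lambda\|dU\|_{L^\infty}$ in (i), and (iii) follows by dominated convergence.
\end{proof}

\end{document}
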